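\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title[Cartan determinants by column operations]{An elementary proof of the Cartan determinant conjecture for representation-finite Artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Guo proved that a representation-finite Artin algebra of finite global dimension has Cartan determinant one. We give a short proof by column operations on the matrix of Hom lengths between indecomposable modules. It uses neither gradings nor Auslander--Reiten theory. The same method proves the conjecture for every algebra $e\Gamma e$, where $e$ is an idempotent in an Artin algebra $\Gamma$ of global dimension at most two.
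\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an Artin algebra over a commutative Artin ring $K$. Modules are finitely generated left modules. Let $S_1,\dots,S_n$ be the simple modules, let $P_1,\dots,P_n$ be their projective covers, and let $C_A=([P_j:S_i])_{i,j}$ be the Cartan matrix. If $A$ has finite global dimension, then the alternating sums of finite projective resolutions of the $S_i$ give an integral inverse of $C_A$. Hence $\det C_A=\pm1$, as Eilenberg observed \cite{Eil}. The Cartan determinant conjecture asserts that the sign is positive. We give a new proof of the following case.

\begin{theorem}[Chen--Guo \cite{CG}]\label{thm:main}
If $A$ is a representation-finite Artin algebra of finite global dimension, then $\det C_A=1$.
\end{theorem}

\subsection*{Previous results}
Zacharia \cite{Zac} proved the conjecture in global dimension at most two. Wilson \cite{Wil} proved it for positively graded algebras whose radical is the part of positive degree. The two earlier treatments of representation-finite algebras both reduce to the graded case.

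Enomoto \cite{Eno} proved Theorem~\ref{thm:main} over an algebraically closed field. He obtains a grading by showing that $A$ is standard. This rests on the structure theory of Bautista, Gabriel, Roiter and Salmer\'on \cite{BGRS} and on the no-loop theorem.

Chen and Guo \cite{CG} proved the general case. They pass to the associated graded algebra of the Auslander algebra, and use Iyama's radical-layer and realization theorems for $\tau$-categories to construct a graded algebra with the same Cartan matrix as $A$. They then show that this algebra has finite global dimension, using results of Iyama, Nakaoka and Palu on stable $\tau$-categories.

\subsection*{What is new}
Our proof works directly with $A$-modules. It needs only the Krull--Schmidt theorem, the nilpotence of the radical of an Artin algebra, and basic properties of minimal projective resolutions and $\Tor$. None of the results cited above is used.

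Consider the matrix of lengths of Hom spaces between all indecomposable modules. We perform Gaussian elimination on it in two different orders. In the first order all pivots are positive, so the determinant is positive. The second order begins with the projective modules, and all pivots after the projective block are positive. So this block has positive determinant, and it is $C_A$ up to positive row factors.

The first elimination reproves the positivity in Zacharia's theorem for the Auslander algebra. Treating one indecomposable at a time in this way goes back to \cite{Zac}, and is familiar from the theory of quasi-hereditary algebras \cite{DR,Rin,Tsu}. The new step is the second elimination. Among modules of projective dimension $m$, the same argument works with the identity functor replaced by a functor $\Tor_m$.

Sections~\ref{sec:lemmas} and~\ref{sec:proof} contain the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:more}, which is not needed for it, gives a generalization that appears to be new. It covers torsionless-finite algebras and removes the additional hypotheses from Enomoto's theorem on endomorphism algebras.

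\section{Two lemmas}\label{sec:lemmas}

Fix a finite set $\cI$ of pairwise nonisomorphic indecomposable $A$-modules. For $\cS\subseteq\cI$, let $\add\cS$ be the class of modules isomorphic to finite direct sums of members of $\cS$. By a \emph{summand} of a module in $\add\cI$ we mean a member of $\cI$ that occurs in its Krull--Schmidt decomposition. Put
\[
 h(Y,X)=\operatorname{length}_K\Hom_A(Y,X),\qquad
 D(\cS)=\det\bigl(h(Y,X)\bigr)_{Y,X\in\cS},\qquad D(\emptyset)=1.
\]
The integer $D(\cS)$ does not depend on an ordering of $\cS$.

An \emph{$\cS$-approximation} of $X$ is a map $p\colon U\to X$ with $U\in\add\cS$ such that every map from a member of $\cS$ to $X$ factors through $p$ (cf.\ \cite{AS}). One always exists: choose finitely many $K$-generators of $\Hom_A(Y,X)$ for each $Y\in\cS$, and take them as the components of $p$.

\begin{lemma}\label{lem:pivot}
Let $X\in\cI\setminus\cS$, and suppose that the kernel $V$ of an $\cS$-approximation $p\colon U\to X$ lies in $\add\cS$. Then $D(\cS\cup\{X\})=c\,D(\cS)$ for some integer $c>0$.
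\end{lemma}

\begin{proof}
Since $\Hom_A(Y,-)$ is left exact, the cokernel of $\Hom_A(Y,p)$ has length
\[
 c(Y)=h(Y,X)-h(Y,U)+h(Y,V).
\]
This is zero for $Y\in\cS$. It is positive for $Y=X$, because $X$ is not a summand of $U$ and so $1_X$ does not factor through $p$.

In the matrix defining $D(\cS\cup\{X\})$, the vectors $h(-,U)$ and $h(-,V)$ are sums of columns indexed by $\cS$. We may therefore replace the column $h(-,X)$ by $c(-)$ without changing the determinant. Expansion along this column gives $c(X)D(\cS)$.
\end{proof}

Let $T$ be a covariant additive functor from $A$-modules to abelian groups. For $X\in\cI$ with $TX\neq0$, let $d_T(X)$ be the largest $r\geq0$ for which there is a chain
\[
 X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_r=X
\]
of nonisomorphisms between members of $\cI$ whose composite $g$ satisfies $Tg\neq0$. This is well defined. The chain of length zero, with $g=1_X$, qualifies. Also $r$ is bounded, because nonisomorphisms between members of $\cI$ lie in the radical of the Artin algebra $\End_A(\bigoplus_{Y\in\cI}Y)$, which is nilpotent.

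\begin{lemma}\label{lem:depth}
Let $f\colon V\to U$ be a map between modules in $\add\cI$ such that $Tf$ is injective. Let $Y$ be a summand of $V$ with $TY\neq0$. Then $U$ has a summand $Z$ with $TZ\neq0$ such that either $Y=Z$ or $d_T(Y)<d_T(Z)$.
\end{lemma}

\begin{proof}
Let $g$ be the composite of a chain realizing $d_T(Y)$, and let $\iota\colon Y\to V$ be a split inclusion. Since $T(f\iota)$ is injective, $T(f\iota g)\neq0$. By additivity, some component $u\colon Y\to Z$ of $f\iota$, with $Z$ a summand of $U$, satisfies $T(ug)\neq0$. In particular $TZ\neq0$. If $u$ is an isomorphism, then $Y=Z$. Otherwise $u$ extends the chain, and $d_T(Z)>d_T(Y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\cI$ be a set of representatives of all indecomposable $A$-modules, and let $\cP=\{P_1,\dots,P_n\}\subseteq\cI$. In the two total orders below, ties are broken arbitrarily.

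\medskip
\noindent\textbf{Step 1: $D(\cI)>0$.}
Let $T$ be the forgetful functor, and order $\cI$ by increasing $d_T$. Let $X\in\cI$, put $\cS=\{Y\in\cI\mid Y<X\}$, and let $V$ be the kernel of an $\cS$-approximation $U\to X$. Apply Lemma~\ref{lem:depth} to the inclusion $V\to U$. It shows that each summand $Y$ of $V$ satisfies $Y\leq Z<X$ for some summand $Z$ of $U$. Thus $V\in\add\cS$, and Lemma~\ref{lem:pivot} applies. Starting from $D(\emptyset)=1$ and adding the members of $\cI$ in order, we obtain $D(\cI)>0$.

\medskip
\noindent\textbf{Step 2: $D(\cI)$ is a positive multiple of $D(\cP)$.}
Let $J$ be the radical of $A$, and put $T_j=\Tor^A_j(A/J,-)$ for $j\geq0$. Then $T_jX$ is the top of the $j$th term of a minimal projective resolution of $X$. So for $X\in\cI$ we have $T_jX\neq0$ if and only if $j\leq\pd X$.

All projective dimensions are finite. Reorder $\cI$ by increasing projective dimension, and order the modules of projective dimension $j$ among themselves by increasing $d_{T_j}$. The members of $\cP$ come first.

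Let $X\in\cI\setminus\cP$, and put $\cS=\{Y\in\cI\mid Y<X\}$. Since $\cP\subseteq\cS$, an $\cS$-approximation of $X$ is surjective. It gives an exact sequence
\[
 0\longrightarrow V\longrightarrow U\longrightarrow X\longrightarrow0,
 \qquad U\in\add\cS.
\]
We claim that every summand $Y$ of $V$ satisfies $Y<X$. Put $j=\pd Y$. If $j<\pd X$, this holds by the definition of the order. If $j\geq\pd X$, then $T_{j+1}X=0$, so $T_jV\to T_jU$ is injective by the long exact sequence of $\Tor$. Lemma~\ref{lem:depth} gives a summand $Z$ of $U$ with $\pd Z\geq j$ such that $Y=Z$ or $d_{T_j}(Y)<d_{T_j}(Z)$. Whether $\pd Z>j$ or $\pd Z=j$, it follows that $Y\leq Z<X$.

Thus $V\in\add\cS$, and Lemma~\ref{lem:pivot} applies. Starting from $\cP$ and adding the remaining members of $\cI$ in order, we obtain $D(\cI)=c\,D(\cP)$ with $c>0$.

\medskip
\noindent\textbf{Step 3: Conclusion.}
By Steps 1 and 2, $D(\cP)>0$. The functor $\Hom_A(P_i,-)$ is exact and vanishes on every simple module other than $S_i$. Hence $h(P_i,P_j)=h(P_i,S_i)\,[P_j:S_i]$, and
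\[
 D(\cP)=\det C_A\cdot\prod_{i=1}^n h(P_i,S_i).
\]
Therefore $\det C_A>0$. Since $\det C_A=\pm1$, we conclude that $\det C_A=1$. \qed

\section{A generalization}\label{sec:more}

A different choice of the functors $T_j$ gives a stronger result.

\begin{theorem}\label{thm:corner}
Let $\Gamma$ be an Artin algebra of global dimension at most two, and let $e\in\Gamma$ be a nonzero idempotent. If $B=e\Gamma e$ has finite global dimension, then $\det C_B=1$.
\end{theorem}

\begin{proof}
Apply Section~\ref{sec:lemmas} to $\Gamma$, with $\cI$ a set of representatives of the indecomposable projective modules. Since $\Gamma$ has global dimension at most two, the kernel of any map between modules in $\add\cI$ lies in $\add\cI$. So Step 1 applies unchanged and gives $D(\cI)>0$.

Let $\cP\subseteq\cI$ be the set of summands of $\Gamma e$. For a $\Gamma$-module $X$, let $\mu_X\colon\Gamma e\otimes_B eX\to X$ be the multiplication map. Define additive functors by
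\[
 T_0X=\coker\mu_X,\qquad T_1X=\ker\mu_X,\qquad
 T_jX=\Tor^B_{j-1}(\Gamma e,eX)\quad(j\geq2).
\]
They all vanish on $\cP$, and $T_j=0$ for large $j$. If $X\in\cI\setminus\cP$, then $T_0X\neq0$. Otherwise the projective module $X$ would be a quotient, and hence a summand, of a direct sum of copies of $\Gamma e$. For such $X$, call the largest $j$ with $T_jX\neq0$ the \emph{level} of $X$. Order $\cI$ by putting $\cP$ first, ordering the other modules by increasing level, and ordering those of level $j$ by increasing $d_{T_j}$.

Let $X\in\cI\setminus\cP$ have level $m$, put $\cS=\{Y\in\cI\mid Y<X\}$, and let $V\in\add\cI$ be the kernel of an $\cS$-approximation $U\to X$. Since $\cP\subseteq\cS$ and $eX\cong\Hom_\Gamma(\Gamma e,X)$, the sequence $0\to eV\to eU\to eX\to0$ is exact. We check that $T_jV\to T_jU$ is injective for every $j\geq m$, using $T_{j+1}X=0$.

If $j\geq1$, then $\Tor_j^B(\Gamma e,eX)=0$, so the map
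\[
 \Tor^B_{j-1}(\Gamma e,eV)\longrightarrow\Tor^B_{j-1}(\Gamma e,eU)
\]
is injective. This is the required map when $j\geq2$, and it restricts to the required map when $j=1$. If $j=0$, apply the snake lemma to the morphism $\mu$ from the exact sequence
\[
 \Gamma e\otimes_BeV\longrightarrow\Gamma e\otimes_BeU\longrightarrow\Gamma e\otimes_BeX\longrightarrow0
\]
to the exact sequence $0\to V\to U\to X$. It gives an exact sequence $0=T_1X\to T_0V\to T_0U$.

Now let $Y$ be a summand of $V$. If $Y\in\cP$ or $Y$ has level less than $m$, then $Y<X$. If $Y$ has level $j\geq m$, then Lemma~\ref{lem:depth} for $T_j$ gives a summand $Z$ of $U$, of level at least $j$, with $Y\leq Z<X$. Hence $V\in\add\cS$. By Lemma~\ref{lem:pivot}, $D(\cI)$ is a positive multiple of $D(\cP)$, and so $D(\cP)>0$.

Finally, $X\mapsto eX$ is a $K$-linear equivalence from $\add\cP$ to the category of projective $B$-modules. Thus $D(\cP)$ equals the corresponding determinant for the indecomposable projective $B$-modules. The computation in Step 3 gives $\det C_B=1$.
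\end{proof}

An Artin algebra is \emph{torsionless-finite} if, up to isomorphism, only finitely many indecomposable modules embed in projective modules.

\begin{corollary}\label{cor}
Let $B$ be an Artin algebra of finite global dimension. Then $\det C_B=1$ in each of the following cases.
\begin{enumerate}
\item[(a)] $B$ is $\End_A(M)$ or $\End_A(M)^{\op}$, where $M$ is a nonzero module over a representation-finite Artin algebra $A$.
\item[(b)] $B$ is torsionless-finite.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), let $\mathcal X$ be the category of all $A$-modules. In case (b), put $A=M=B$ and let $\mathcal X$ be the category of modules that embed in projective modules. In both cases $\mathcal X$ contains $M$, is closed under kernels, finite direct sums and direct summands, and has finitely many indecomposables.

Let $G$ be the direct sum of $M$ and these indecomposables, and put $\Gamma=\End_A(G)^{\op}$. The left exact functor $\Hom_A(G,-)$ identifies $\mathcal X$ with the category of projective $\Gamma$-modules. So kernels of maps between projective $\Gamma$-modules are projective. Hence $\Gamma$, and therefore also $\Gamma^{\op}$, has global dimension at most two. If $e$ is the projection of $G$ onto $M$, then $e\Gamma e\cong\End_A(M)^{\op}$. Apply Theorem~\ref{thm:corner} to $\Gamma$ or $\Gamma^{\op}$.
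\end{proof}

Enomoto \cite[Theorem~B]{Eno} proved (a) over an algebraically closed field, under the assumption that $A$ has finite global dimension or that the characteristic is not two.

\begin{thebibliography}{99}

\bibitem{AS}
M.~Auslander and S.~O.~Smal\o,
\emph{Preprojective modules over Artin algebras},
J. Algebra \textbf{66} (1980), 61--122.

\bibitem{BGRS}
R.~Bautista, P.~Gabriel, A.~V.~Roiter and L.~Salmer\'on,
\emph{Representation-finite algebras and multiplicative bases},
Invent. Math. \textbf{81} (1985), 217--285.

\bibitem{CG}
L.~Chen and Q.~Guo,
\emph{The Cartan determinant conjecture for representation-finite Artin algebras},
arXiv:2610.14638 (2026).

\bibitem{DR}
V.~Dlab and C.~M.~Ringel,
\emph{Auslander algebras as quasi-hereditary algebras},
J. London Math. Soc. (2) \textbf{39} (1989), 457--466.

\bibitem{Eil}
S.~Eilenberg,
\emph{Algebras of cohomologically finite dimension},
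Comment. Math. Helv. \textbf{28} (1954), 310--319.

\bibitem{Eno}
H.~Enomoto,
\emph{The Cartan determinant conjecture for representation-finite algebras},
arXiv:2608.23132 (2026).

\bibitem{Rin}
C.~M.~Ringel,
\emph{Iyama's finiteness theorem via strongly quasi-hereditary algebras},
arXiv:0912.5001 (2009).

\bibitem{Tsu}
M.~Tsukamoto,
\emph{Strongly quasi-hereditary algebras and rejective subcategories},
arXiv:1705.03279 (2017).

\bibitem{Wil}
G.~V.~Wilson,
\emph{The Cartan map on categories of graded modules},
J. Algebra \textbf{85} (1983), 390--398.

\bibitem{Zac}
D.~Zacharia,
\emph{On the Cartan matrix of an Artin algebra of global dimension two},
J. Algebra \textbf{82} (1983), 353--357.

\end{thebibliography}

\end{document}
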